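\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\OO{\mathcal O}
\def\s{\mathfrak s}
\def\T{\mathsf T}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title[Denominators of universal $p$-adic sigma functions]{On the denominators of the universal $p$-adic sigma and Weierstrass zeta functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we attach an integral $p$-adic sigma function (its square if $p=2$) to a generically ordinary family of $g$-dimensional abelian varieties with a symmetric divisor, degenerate fibres being allowed, and we determine its denominators. Modulo $p^{n+1}$, the coefficients of degree at most $k$ of its unit part have a pole along the non-ordinary locus of order at most an explicit integer $N(k,n)$, which does not depend on $g$. Equality holds for all $k$ and $n$ as soon as one fibre is a separably polarized abelian variety of $p$-rank $g-1$. This gives the exact power of the Hasse invariant in the denominator of every coefficient of the universal sigma function of Mazur--Tate and Blakestad--Grant, modulo every power of $p$. The same formula holds for the universal hyperelliptic curve of any genus.
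\end{abstract}

\maketitle

\section{Introduction.}

Let $p>3$ be prime, let $H\in R=\Z_{(p)}[A_4,A_6]$ lift the Hasse invariant of $y^2=x^3+A_4x+A_6$, and let $\hat R$ be the $p$-completion of $R[1/H]$. Put $t=-x/y$, and let $D$ be the invariant derivation with $Dx=2y$. The $p$-adic sigma functions of Mazur and Tate \cite{MT}, from which one computes $p$-adic heights, are the specializations of a single series. It is the unique odd series $\sigma=t+\cdots$ in $\hat R[[t]]$ for which $D(D\sigma/\sigma)+x$ is a constant $\beta$. A direct proof that this series exists is the main result of Blakestad and Grant \cite[\S2.4]{BG}, who were looking for a route to higher dimension.

Much is known about existence. Mazur and Tate also treat $p=3$, and $\sigma^2$ when $p=2$. Integral theta functions on ordinary abelian varieties were constructed by Norman \cite{N} and Cristante \cite{Cr}, and they are explained by the cubical structures of Breen \cite{Br}. Blakestad \cite{Bl} built the universal sigma function in genus 2 for $p\geq5$. Bianchi \cite{Bi} and Bianchi, Kaya and M\"uller \cite{BKM} related it to the unit root subspace and to heights.

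Less is known about where in $\hat R$ the coefficients lie. Modulo $p^{n+1}$, an element of $\hat R$ is a polynomial divided by a power of $H$, and the existence theorems do not say which power. The question has been studied for the constant $\beta$, which is a multiple of the Eisenstein series $\mathbb E_2$. Mazur, Stein and Tate \cite{MST} proved that $\mathbb E_2$ is log convergent; compare the logarithmic decay of unit roots in \cite{DS} and \cite{KM}. For $p\geq 5$ the exact denominator of $\mathbb E_2$ can be read off from a congruence of Chen and Kiming \cite[Proposition 1]{CK}; see also \cite{AHRR}. This accounts for the coefficient of $t^3$ in $\sigma$.

The goal of this paper is to answer the question for the whole series, at every prime and in every dimension. For the series above the answer is as follows. Let $k_0,k_1,k_2,\dots$ be the sequence
$$2,\quad p+1,\quad 2p,\quad p^2+p,\quad 2p^2,\quad p^3+p^2,\quad\dots,$$
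and write an even integer $k\geq2$ as $k_{d_1}+\cdots+k_{d_l}$, taking the largest possible term at each step. Then \emph{modulo $p^{n+1}$, the power of $H$ in the denominator of the coefficient of $t^{k+1}$ in $\sigma$ is exactly}
$$N(k,n)=\frac{(p+1)\,(p^{n+d_1}+p^{d_2}+\cdots+p^{d_l})-k}{p-1}.$$
For example, when $p=5$ the exponents for $t^3,t^5,\dots,t^{13}$ are $1,2,6,7,35,36$ modulo $5$, and they are $7,8,36,37,185,186$ modulo $25$. The integer $N(k,n)$ has order of magnitude $k^2p^n$. So even modulo $p$ the denominators of $\sigma$ grow quadratically, while those of $\zeta=D\sigma/\sigma$ turn out to grow linearly.

In general we work with a smooth commutative group scheme over a normal base, whose generic fibre is an abelian variety of dimension $g$. Theorem \ref{existence} constructs its sigma function. Theorem \ref{main}, our main result, says that the same $N(k,n)$ bounds the denominators for every $g$, and is their exact value if one separably polarized abelian fibre has $p$-rank $g-1$. For abelian schemes this condition on the $p$-rank is also necessary. If we only have a separably polarized fibre of smaller $p$-rank, we do not obtain an exact formula, but we prove that the order of magnitude is still $k^2p^n$. Theorem \ref{zeta} treats the zeta functions.

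The proof of existence uses the rigidity of formal tori, as in \cite{MT0} and \cite{Br}, and we claim no novelty for that method. It gives $\beta$ as a limit $\lim J_nH_n^{-1}$ formed from matrices of expansion coefficients, as in \cite{K} and \cite{BG}. To go from there to the denominators takes two things.

I) We need the leading polar part of $\beta$ modulo each power of $p$. We get it from the integrality of $\sigma$, which forces $H_n^\T\beta H_n$ and $p^n\beta^{(p^n)}$ to have the same polar part modulo $p^{n+1}$ (Lemma \ref{key}).

II) We need to pass from $\log\sigma$, whose polar part is linear in $\beta$, to $\sigma$. There is a great deal of cancellation in the exponential, so we factor $\sigma$ into Artin--Hasse exponentials instead. One monomial in the Artin--Hasse coordinates then dominates all the others (Lemmas \ref{coordinates} and \ref{greedy}).

The results are stated in \S2. We construct the functions in \S3 and find their denominators in \S4. In \S5 we apply the results to universal curves.

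\section{Preliminaries and statements of results}

\subsection{On theta families}

From now on $p$ is any prime. We set $\varepsilon=1$ if $p$ is odd and $\varepsilon=2$ if $p=2$. Let $R$ be a normal noetherian domain containing $\Z_{(p)}$, in which $p$ is not a unit. For a $\Z_{(p)}$-algebra $A$ we put $A_\Q=A[1/p]$. For a matrix or vector $M$, we write $M^\T$ for its transpose and $M^{(q)}$ for the result of raising each entry to the power $q$.

\begin{definition}
A \emph{theta family} of dimension $g\geq1$ over $R$ is a pair $(G,\Theta)$ such that:

1) $G$ is a smooth separated commutative group scheme of finite type over $R$ with connected fibres, and its generic fibre is an abelian variety of dimension $g$.

2) $\Theta$ is an effective Cartier divisor on $G$ containing no fibre, and $[-1]^*\Theta=\Theta$.

3) The restrictions of $\Omega^1_{G/R}$ and $\OO(\Theta)$ to the zero section are free.
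\end{definition}

The last condition always holds locally on $\Spec R$. The special fibres may have toric and unipotent parts. The basic example is the smooth locus of a Weierstrass cubic with non-zero discriminant, with $\Theta$ the origin. Since the generic fibre is proper, every regular function on a power of $G$ is a constant in $R$.

We call a geometric point $\s$ of $\Spec(R/pR)$ \emph{good} if $G_\s$ is an abelian variety on which $\Theta_\s$ defines a polarization of degree prime to $p$.

\subsection{On derivations and expansions at the origin}

Choose parameters $t=(t_1,\dots,t_g)^\T$ along the zero section, and an equation $f\in R[[t]]$ for $\Theta$. Let $\F$ be the formal group law of $G$. In the argument of a power series, $+$ and $-$ always refer to $\F$, and so do the words even and odd. Let $z=t+\cdots\in R_\Q[[t]]^g$ be the logarithm of $\F$. The forms $\omega_i=dz_i$ are a basis for the invariant differentials on $G$, and we let $D_i=\partial/\partial z_i$ be the dual derivations.

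A \emph{system of Weierstrass functions} is a symmetric matrix $(x_{ij})$ of rational functions on $G$ such that
\begin{equation}\label{polar}
x_{ij}+D_iD_j\log f_U\in\OO(U)
\end{equation}
whenever $f_U$ is an equation for $\Theta$ on an open set $U$. Such a system exists by Proposition \ref{theta} below, and it is unique up to adding constants from $R$. For a Weierstrass cubic one can take $f=t$ and $x_{11}=x$.

Let $H_n$ be the matrix whose $(i,j)$ entry is $p^n$ times the coefficient of $t_j^{p^n}$ in $z_i$. It has entries in $R$ because $\omega_i$ is integral. Recall that the relative Cartier operator $\mathcal C$ maps closed $1$-forms on $G$ modulo $p$ to $1$-forms on its Frobenius twist. It is linear over $R/pR$, kills exact forms, preserves invariance, and sends $t_j^{pl-1}dt_j$ to $t_j^{l-1}dt_j$. The $j$-th coordinate of $\mathcal C\alpha$ at the origin is the coefficient of $t_j^{p-1}dt_j$ in $\alpha$. So $H_1$ reduces to the matrix of $\mathcal C$ on the $\omega_i$.

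We fix any $H\in R$ with $H\equiv\det H_1\bmod p$; it is a lift of the Hasse invariant. At a point of characteristic $p$ where $H$ does not vanish, $\F$ has height $g$.

\begin{definition}
The family is \emph{generically ordinary} if $H$ lies in no minimal prime of $pR$. In that case $\hat R$ denotes the $p$-completion of $R[1/H]$.
\end{definition}

We assume this from now on. For each minimal prime $\mathfrak p$ of $pR$, choose a complete discrete valuation ring $B_{\mathfrak p}$ with algebraically closed residue field which dominates $R_{\mathfrak p}$. Since $R$ is normal, the maps $R/p^n\to\hat R/p^n\to\prod_{\mathfrak p}B_{\mathfrak p}/p^n$ are injective. Hence
\begin{equation}\label{intersect}
R_\Q\cap\hat R=R,\qquad \hat R_\Q\cap\prod_{\mathfrak p}B_{\mathfrak p}=\hat R.
\end{equation}

\subsection{On pole orders}

\begin{definition}
For $a\in\hat R_\Q$ and $n\geq0$, the \emph{pole order of $a$ modulo $p^{n+1}$} is
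$$P_n(a)=\min\{N\in\Z_{\geq0}: H^Na\in R_\Q+p^{n+1}\hat R\}.$$
For a matrix we take the maximum over its entries. For a power series $F$, or a vector of them, $P_n(F;k)$ is the maximum of $P_n$ over the coefficients of total degree at most $k$.

For $r\in R$ and $N\geq1$ we write $a\sim_n r/H^N$ if $P_n(a-p^nr/H^N)<N$.
\end{definition}

If $a\in\hat R$, then by (\ref{intersect}), $P_n(a)$ is the least $N\geq 0$ such that $H^Na$ is congruent modulo $p^{n+1}$ to an element of $R$. In general $P_n$ vanishes on $R_\Q$, and for $r\in R$ we have
$$P_n(a+b)\leq\max(P_n(a),P_n(b)),\qquad P_n(ra)\leq P_n(a),\qquad P_n(a/p)=P_{n+1}(a)\geq P_n(a).$$
Therefore $P_n(F;k)$ is unchanged by a change of parameters over $R$, and by multiplication of $F$ by a unit of $R[[t]]$.

\begin{lemma}\label{poles}
a) For $a,b\in\hat R$ we have $P_n(ab)\leq P_n(a)+P_n(b)$ and $P_n(a^{p^j}/p^j)\leq p^jP_n(a)$.

b) If $a\sim_nr/H^N$, then $P_n(a)\leq N$, with equality if and only if $r\notin(p,H)$. In particular $a$, $n$ and $N$ determine $r$ modulo $(p,H)$.

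c) Let $a\in\hat R$ and $0<N_0<N_1<\cdots$, and suppose $P_n(a)\leq N_n$ for all $n$. Then $a=\sum_np^nr_n/H^{N_n}$ for some $r_n\in R$, and $a\sim_nr_n/H^{N_n}$ for all $n$.
\end{lemma}

\begin{proof}
(a) The first claim is clear. For the second, $a\equiv r/H^N\bmod p^{n+1}$ implies $a^{p^j}\equiv(r/H^N)^{p^j}\bmod p^{n+1+j}$.

(b) We may take $a=p^nr/H^N$, so that $P_n(a)=P_0(r/H^N)\leq N$. This is less than $N$ exactly when $r\in HR+p\hat R$, which by (\ref{intersect}) means $r\in(p,H)$.

(c) Choose $a_n\in H^{-N_n}R$ congruent to $a$ modulo $p^{n+1}$, and put $a_{-1}=0$. Then $a_n-a_{n-1}$ lies in $H^{-N_n}R\cap p^n\hat R=p^nH^{-N_n}R$. This gives the expansion, and the last claim holds because $P_n(a_{n-1})<N_n$.
\end{proof}

We now define the exponents. For $d,n\geq0$ let
$$k_d=p^{\lfloor d/2\rfloor}+p^{\lceil d/2\rceil},\qquad \mu(d,n)=\frac{(p+1)p^{n+d}-k_d}{p-1}.$$
Call $d$ \emph{admissible} if $\varepsilon$ divides $d$; then $k_d$ is even. For $k\geq2$, let $d(k)$ be the largest admissible $d$ with $k_d\leq k$. The \emph{greedy sequence} $d_1\geq\cdots\geq d_l$ of $k$ is given by $d_1=d(k)$, $d_2=d(k-k_{d_1})$, and so on, until the remainder is $0$ or $1$. When $p=2$ the $k_{d_j}$ are the terms of the binary expansion of $2\lfloor k/2\rfloor$. We set
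$$N(k,n)=\mu(d_1,n)+\mu(d_2,0)+\cdots+\mu(d_l,0).$$
We will use the elementary relations
\begin{equation}\label{numerics}
k_d<k_{d+1}<k_{d+2}=pk_d,\qquad \mu(d+1,n)>p\,\mu(d,n),\qquad \frac{k_d-2}{p-1}\leq p^{d-1},\qquad N(k,n)\leq k^2p^n.
\end{equation}
The second follows from the first. The third is clear for $d\leq1$, and then follows by induction from $k_{d+1}-k_d=(p-1)p^{\lfloor d/2\rfloor}$. The fourth follows from $4p^d\leq k_d^2$.

\subsection{Statements of results}

Let $(G,\Theta)$ be a generically ordinary theta family of dimension $g$ over $R$, and let $(x_{ij})$ be a system of Weierstrass functions.

\begin{theorem}\label{existence}
There is a unique $\tilde\sigma\in\hat R_\Q[[t]]$ with constant term $1$ such that
$$\Sigma:=\tilde\sigma^{\,\varepsilon}\in\hat R[[t]],$$
the series $\sigma=f\tilde\sigma$ is even or odd, and each $D_iD_j\log\sigma+x_{ij}$ is a constant $\beta_{ij}$. The $\beta_{ij}$ lie in $\hat R$, and the series
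$$\tilde\zeta_i=D_i\log\tilde\sigma-(D_i\log\tilde\sigma)(0)$$
lie in $\hat R[[t]]$. If $p=2$, then $\tilde\sigma$ itself lies in $\hat R[[t]]$ if and only if its linear terms do.
\end{theorem}

We call $\sigma$ the $p$-adic sigma function of the family. The $p$-adic Weierstrass zeta functions are the $D_i\sigma/\sigma$, and they differ from $D_if/f+\tilde\zeta_i$ by constants.

\begin{theorem}\label{main}
a) For all $k\geq2$ and $n\geq0$ we have $P_n(\Sigma;k)\leq N(k,n)$.

b) If the fibre at some good point has $p$-rank $g-1$, then for all $k\geq2$ and $n\geq0$,
$$P_n(\Sigma;k)=N(k,n).$$
For even $k$ this pole order is attained by a coefficient of degree exactly $k$.

c) Conversely, if $G$ is an abelian scheme with no fibre of $p$-rank $g-1$, then $P_n(\Sigma;2)<N(2,n)$ for all large $n$.

d) If the fibre at some good point is not ordinary, then
$$(8gp^3)^{-2}\,k^2p^n\leq P_n(\Sigma;k)\leq k^2p^n$$
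whenever $k\geq2$ and $k^2p^n$ is sufficiently large in terms of $p$ and $g$.
\end{theorem}

\begin{theorem}\label{zeta}
Let $\tilde\zeta=(\tilde\zeta_1,\dots,\tilde\zeta_g)^\T$. For $n,b\geq0$ and $p^b\leq k<p^{b+1}$,
$$P_n(\tilde\zeta;k)\leq\frac{(p+1)p^{n+b}-p^b-1}{p-1}.$$
Equality holds if the fibre at some good point has $p$-rank $g-1$.
\end{theorem}

\begin{corollary}\label{hyperelliptic}
Let $p$ be any prime and $g\geq1$. Let $R$ be the polynomial ring over $\Z_{(p)}$ on the coefficients of
$$y^2+(b_0x^g+\cdots+b_g)y=x^{2g+1}+a_0x^{2g}+\cdots+a_{2g}.$$
The generalized Jacobian of this curve, with its theta divisor, is a generically ordinary theta family over $R$. So it has a universal $p$-adic sigma function over $\hat R$. This function satisfies $P_n(\Sigma;k)=N(k,n)$ for all $k\geq 2$ and $n\geq 0$, and equality holds in Theorem \ref{zeta}.
\end{corollary}

For $p>3$, the smooth locus of $y^2=x^3+A_4x+A_6$ is a theta family with supersingular fibres, and by uniqueness its sigma function is that of \cite{BG}. The formula in the Introduction is Theorem \ref{main}(b) for this family.

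\section{The constructions}

The theorems are unaffected by a change of parameters over $R$ which is the identity to first order. Such a change also preserves the $\omega_i$, hence $H_1$ modulo $p$. By a theorem of Cartier, every commutative formal group law over a $\Z_{(p)}$-algebra is strictly isomorphic to a $p$-typical one \cite[\S\S15.2, 16.4]{Haz}. So in \S3 and \S4 we may assume that
\begin{equation}\label{typical}
z=\sum_{n\geq0}p^{-n}H_n\,t^{(p^n)}.
\end{equation}
Applying $\mathcal C$ to $dz$ and comparing coefficients gives $H_{n+1}\equiv H_1H_n^{(p)}\bmod p$. Hence
\begin{equation}\label{product}
H_{m+n}\equiv H_mH_n^{(p^m)},\qquad \Delta_n:=\det H_n\equiv H^{h_n}\pmod p,\qquad\text{where } h_n=\frac{p^n-1}{p-1}.
\end{equation}
In particular $H_n$ is invertible over $\hat R$. At a good point $\s$, $H_n(\s)$ is the matrix of the $n$-th iterate of $\mathcal C$. Its rank is non-increasing in $n$, and equals the $p$-rank of $G_\s$ for $n\geq g$. The same holds at any abelian fibre of characteristic $p$.

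\subsection{The construction of a theta function over $R_\Q$}

The next proposition is a power series form of the theorem of the cube; compare \cite{Br} and \cite{MB}.

\begin{proposition}\label{theta}
There is a series $\theta\in R_\Q[[t]]$ with constant term $1$ such that:

a) $c(u,v,w):=\dfrac{\theta(u+v+w)\theta(u)\theta(v)\theta(w)}{\theta(u+v)\theta(u+w)\theta(v+w)}$ lies in $R[[u,v,w]]$.

b) Each $D_iD_j\log\theta$ lies in $R[[t]]$ and vanishes at $0$, and the $-D_iD_j\log(f\theta)$ are the expansions of a system of Weierstrass functions.

c) $f\theta$ is even or odd, and $\theta(t)/\theta(-t)\in R[[t]]$.
\end{proposition}

\begin{proof}
(a) Let $L=\OO(\Theta)$. For $I\subset\{1,2,3\}$ let $m_I:G^3\to G$ be the sum of the coordinates in $I$, and let $M=\bigotimes_Im_I^*L^{\otimes(-1)^{3-|I|}}$. This bundle is canonically trivial along the zero section. By the theorem of the cube it has a basis $\tau$ on the generic fibre which is canonical at the origin.

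The scheme $G^3$ is normal with integral fibres. So each component of the divisor of $\tau$ is the inverse image of a prime divisor of $\Spec R$, and its multiplicity can be read along the zero section, where it is $0$. Thus $\tau$ is a basis of $M$.

On the formal group write the canonical section of $L$ as $fe$, where $e$ is a basis of $L$. Define a unit $c\in R[[u,v,w]]$ by
\begin{equation}\label{cube}
c(u,v,w)=\frac{e(u+v+w)\,e(u)}{e(u+v)\,e(u+w)}\cdot\frac{e(v)\,e(w)}{e(v+w)\,e(0)}\cdot\tau^{-1}.
\end{equation}
Two bases of a line bundle on a power of $G$ which agree at the origin are equal. It follows that $c$ is symmetric, that $c(0,v,w)=1$, and that
$$c(u+v,w,w')\,c(u,v,w')=c(u,v+w,w')\,c(v,w,w').$$

For non-constant monomials $X,Y,Z$ in the $D_i$, let $\gamma(X,Y,Z)$ be the value at $0$ of $X_uY_vZ_w\log c$, where the subscript names the variable acted on. Then $\gamma$ is symmetric, and the last identity gives $\gamma(XY,Z,W)=\gamma(X,YZ,W)$. So $\gamma(X,Y,Z)$ depends only on the product $XYZ$. Let $\Lambda\in R_\Q[[z]]$ be the series with no terms of degree at most $2$ and with $(XYZ\Lambda)(0)=\gamma(X,Y,Z)$. Comparing Taylor coefficients of logarithms shows that $\theta=\exp\Lambda$ satisfies (a), with $c$ as in (\ref{cube}).

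(b) On an affine open set $U$ write the canonical section as $f_Ue_U$, with $e_U$ a basis of $L$. Replacing $e$ by $e_U$ in the first fraction of (\ref{cube}) gives an element of $\OO(U)[[v,w]]$ which is $1$ when $v=0$ or $w=0$. Let $y_{U,ij}\in\OO(U)$ be its coefficient of $v_iw_j$. Multiplying $e_U$ by a unit $h$ adds $D_iD_j\log h$ to $y_{U,ij}$ and divides $f_U$ by $h$. So the functions $-y_{U,ij}-D_iD_j\log f_U$ glue to a system of Weierstrass functions $x_{ij}$.

We can compute the expansion of $x_{ij}$ using $e$ in place of $e_U$. The coefficient of $v_iw_j$ in $c$ is $(D_iD_j\Lambda)(u)$, since $(D_iD_j\Lambda)(0)=0$. This proves (b).

(c) Since $\Theta$ is symmetric, $f(-t)=\chi(t)f(t)$ for a unit $\chi\in R[[t]]$, and $\chi(0)=\pm1$. Also $[-1]^*x_{ij}$ satisfies (\ref{polar}). So $[-1]^*x_{ij}-x_{ij}$ is constant, and being odd it is zero. Hence $(f\theta)(-t)=\chi(0)\exp(\ell(z))\,(f\theta)(t)$ for a linear form $\ell$. Multiplying $\theta$ by $\exp(\ell(z)/2)$ preserves (a) and (b), and makes $f\theta$ even or odd. Then $\theta(t)/\theta(-t)=\pm\chi(t)$.
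\end{proof}

Changing the Weierstrass functions only adds elements of $R$ to the $\beta_{ij}$, so from now on we use those of Proposition \ref{theta}. Let $\eta$ be the column vector with entries $\eta_i=D_i\log\theta-(D_i\log\theta)(0)$. Let $J_n$ be the matrix whose $(i,j)$ entry is $-p^n$ times the coefficient of $t_j^{p^n}$ in $\eta_i$. By (b), $J_n$ has entries in $R$ and $J_0=0$. We put
$$\beta_n=J_nH_n^{-1}\in M_g(\hat R).$$

\subsection{The construction of the $p$-adic $\sigma$- and $\zeta$-functions}

We use the following consequence of Cartier duality for $p$-divisible groups \cite[\S2]{T}. Let the base be a complete noetherian local ring with algebraically closed residue field of characteristic $p$. Then a formal group whose height equals its dimension is a power of $\hat{\mathbb G}_m$, and $\operatorname{End}(\hat{\mathbb G}_m)=\Z_p$. Consequently every commutative extension of such a group by $\hat{\mathbb G}_m$ splits. Moreover, a character of it which is trivial over a non-zero quotient of the base is trivial.

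\begin{proposition}\label{biextension}
The $\beta_n$ converge to a symmetric matrix $\beta\in M_g(\hat R)$, and $\beta\equiv\beta_n\bmod p^n$. The series
$$S(u,w)=\frac{\theta(u+w)}{\theta(u)\theta(w)}\exp\bigl(z(u)^\T\beta z(w)\bigr)$$
lies in $\hat R[[u,w]]$, and $\eta+\beta z$ lies in $\hat R[[t]]^g$.
\end{proposition}

\begin{proof}
Let $B$ be one of the $B_{\mathfrak p}$, and put $S_0(u,w)=\theta(u+w)/(\theta(u)\theta(w))$. Over $B[[w]]$ the series $c$ is a symmetric $2$-cocycle in $(u,v)$, so it defines a commutative extension of $\F$ by $\hat{\mathbb G}_m$. A splitting gives $S_B\in B[[u,w]]$ with $S_B(0,w)=1$ and
$$S_B(u+v,w)=c(u,v,w)\,S_B(u,w)\,S_B(v,w).$$
Dividing by the character $S_B(u,0)$, we may assume that $S_B(u,0)=1$.

The series $S_0$ satisfies the same equation, so $Q=S_B/S_0$ is multiplicative in $u$. Therefore
$$\frac{Q(u,w+w')}{Q(u,w)\,Q(u,w')}=\frac{S_B(u,w+w')}{c(u,w,w')\,S_B(u,w)\,S_B(u,w')}$$
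is a character of $\F$ over $B[[w,w']]$. It is trivial at $w=w'=0$, so it is trivial. Thus $\log Q$ is biadditive, and $Q=\exp(z(u)^\T\beta_Bz(w))$ for some $\beta_B\in M_g(B_\Q)$.

The coefficients of $u_1,\dots,u_g$ in $S_B$ form the vector $\eta(w)+\beta_Bz(w)$, which is therefore integral. Its terms of degree $p^n$ give $\beta_BH_n\equiv J_n\bmod p^nB$. So $\beta_B\equiv\beta_n\bmod p^nB$. The same reasoning applied to $S_B(w,u)$ shows that $\beta_B^\T$ satisfies these congruences, so $\beta_B$ is symmetric. All this holds for every $B_{\mathfrak p}$, and the proposition follows from (\ref{intersect}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Put
\begin{equation}\label{sigma}
\tilde\sigma=\theta\exp(\tfrac12z^\T\beta z).
\end{equation}
Then $f\tilde\sigma$ is even or odd and satisfies the differential equations, and $\tilde\zeta=\eta+\beta z$ is integral. We have $S(u,w)=\tilde\sigma(u+w)/(\tilde\sigma(u)\tilde\sigma(w))$, so
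$$\tilde\sigma(t)^2=\frac{1}{S(t,-t)}\cdot\frac{\theta(t)}{\theta(-t)}\in\hat R[[t]].$$
If $p$ is odd, the binomial series then shows that $\tilde\sigma\in\hat R[[t]]$.

By the differential equations and parity, any other solution has the form $\theta\exp(\frac12z^\T\beta'z)$ with $\beta'$ symmetric. If its square is integral, so is $2(\eta+\beta'z)$. Then $2\beta'\equiv2\beta_n\bmod p^n$ for all $n$, so $\beta'=\beta$.

Finally let $p=2$ and $B=B_{\mathfrak p}$. The symmetric cocycle $S$ equals $\psi(u+w)/(\psi(u)\psi(w))$ for some $\psi\in B[[t]]$ with constant term $1$. Then $\tilde\sigma/\psi$ is a character over $B_\Q$ whose square is integral. In multiplicative coordinates $X_i$ on $\F\cong\hat{\mathbb G}_m^g$ it is $\prod(1+X_i)^{a_i}$ with $2a_i\in\Z_2$. If its linear terms are integral, then all $a_i\in\Z_2$, and the whole series is integral. Now apply (\ref{intersect}).
\end{proof}

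\section{The denominators}

Let $A_n$ be the adjugate of $H_n$, so that $H_n^{-1}=A_n/\Delta_n$. Put
$$C=J_1A_1,\qquad \nu_n=h_n+h_{n+1}=2h_n+p^n=\mu(0,n).$$
Since $\beta\equiv\beta_1\equiv C/H\bmod p$, the matrix $C$ is symmetric modulo $pR$.

Let $E(X)=\exp(\sum_{j\geq0}X^{p^j}/p^j)\in\Z_{(p)}[[X]]$ be the Artin--Hasse exponential. Every power series $F$ over $\hat R$ with constant term $1$ is uniquely a product $\prod_{I\neq0}E(c_It^I)$ over multi-indices $I$, with $c_I\in\hat R$. Each $c_I$ is a polynomial over $\Z_{(p)}$ in the coefficients of $F$. It is homogeneous of weight $|I|$ if a coefficient of degree $l$ is given weight $l$. The coefficient of $t^I$ in $\log F$ is
\begin{equation}\label{ghost}
\lambda_I=\sum_{j\geq0,\ p^j\mid I}p^{-j}\,c_{I/p^j}^{\,p^j}.
\end{equation}

\subsection{The denominators of the $p$-adic Weierstrass $\zeta$-functions}

\begin{lemma}\label{key}
For every $m\geq0$,
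$$H_m^\T\beta H_m-p^m\beta^{(p^m)}\in M_g(R_\Q)+p^{m+1}M_g(\hat R).$$
\end{lemma}

\begin{proof}
Factor $S(u,w)$ into Artin--Hasse exponentials, and let $\lambda$ be the coefficient of $(u_iw_j)^{p^m}$ in $\log S$. The coefficient of $u_iw_j$ in $\log S$ is $\beta_{ij}$, so (\ref{ghost}) gives $p^m\lambda\equiv\beta_{ij}^{p^m}\bmod p\hat R$. On the other hand, by (\ref{typical}) and the definition of $S$, $\lambda$ is congruent to $p^{-2m}(H_m^\T\beta H_m)_{ij}$ modulo $R_\Q$.
\end{proof}

\begin{proposition}\label{leading}
Let $0\leq a\leq b\leq m$. Then
$$H_a^\T\beta H_b=\frac{p^mL_{a,b,m}}{H^{\nu_m-h_a-h_b}}+X,$$
where $L_{a,b,m}\in M_g(R)$ satisfies
$$L_{a,b,m}\equiv\bigl(A_{m-a}^{(p^a)}\bigr)^\T\,C^{(p^m)}\,A_{m-b}^{(p^b)}\pmod{(p,H)},$$
and where $P_m(X)=0$ if $m=b$, and $P_m(X)<\nu_m-p^{m-1}$ if $m>b$. In particular $\beta\sim_mL_{0,0,m}/H^{\nu_m}$ entry by entry.
\end{proposition}

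\begin{proof}
Write
$$\beta=\beta_b+\sum_{j=b}^{m-1}(\beta_{j+1}-\beta_j)+p^m\Gamma,\qquad \Gamma=p^{-m}(\beta-\beta_m)\in M_g(\hat R).$$
The first term contributes $H_a^\T J_b\in M_g(R)$ to $H_a^\T\beta H_b$.

Next, $\Delta_j\Delta_{j+1}(\beta_{j+1}-\beta_j)$ has entries in $R\cap p^j\hat R=p^jR$. By (\ref{product}) and the geometric series,
\begin{equation}\label{inverse}
\Delta_j^{-1}=\sum_{i\geq0}p^ir_iH^{-(i+1)h_j}\qquad\text{with } r_i\in R.
\end{equation}
So for $j<m$,
$$P_m(\beta_{j+1}-\beta_j)\leq\nu_j+(m-j)h_{j+1}\leq\nu_{m-1}+h_m<\nu_m-p^{m-1}.$$
Here we used $\nu_{i+1}-\nu_i=p^i+p^{i+1}$ and $h_i<p^i$.

It remains to treat $\Gamma$. Since $H_m^\T\beta_mH_m=H_m^\T J_m$, Lemma \ref{key} and (\ref{intersect}) give $H_m^\T\Gamma H_m\equiv\beta^{(p^m)}+Y\bmod p$ for some $Y\in M_g(R)$. By (\ref{product}) we have $H_m^{-1}H_b\equiv H^{h_b-h_m}A_{m-b}^{(p^b)}\bmod p$, and likewise for $a$. Therefore
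$$H_a^\T\Gamma H_b\equiv H^{h_a+h_b-\nu_m}\bigl(A_{m-a}^{(p^a)}\bigr)^\T\bigl(C^{(p^m)}+H^{p^m}Y\bigr)A_{m-b}^{(p^b)}\pmod p,$$
which completes the proof.
\end{proof}

We now show that these leading terms do not vanish. For $g=1$ and $p>3$, the next lemma amounts to the classical fact that $\mathbb E_{p-1}$ and $\mathbb E_{p+1}$ have no common zero modulo $p$.

\begin{lemma}\label{rank}
At a good point $\s$, the $2g\times g$ matrix $\binom{H_1}{J_1}$ has rank $g$.
\end{lemma}

\begin{proof}
In the notation of the proof of Proposition \ref{theta}, put
$$\alpha_{i,U}=\sum_jy_{U,ij}\,\omega_j=-\sum_jx_{ij}\,\omega_j-d(D_i\log f_U).$$
This form is regular on $U$. It is closed, since $-\sum_jx_{ij}\omega_j$ has expansion $d(D_i\log(f\theta))$. On overlaps, $\alpha_{i,U}-\alpha_{i,V}=d(D_i\log(f_V/f_U))$. Restricting to the fibre, we get a class $\alpha_i\in H^1_{\mathrm{dR}}(G_\s)$.

The image of $\alpha_i$ in $H^1(G_\s,\OO)$ is the class of the cocycle $D_i\log(f_V/f_U)$. Up to sign, this is the image of $D_i$ under the tangent map of the polarization \cite[\S13]{Mu}. That map is bijective, so the $\omega_i$ and the $\alpha_i$ form a basis of $H^1_{\mathrm{dR}}(G_\s)$.

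If $G'_\s$ is the Frobenius twist of $G_\s$, the conjugate spectral sequence gives an exact sequence
$$0\to H^1(G'_\s,\OO)\to H^1_{\mathrm{dR}}(G_\s)\xrightarrow{\ \mathcal C\ }H^0(G'_\s,\Omega^1).$$
The dimensions are $g$, $2g$ and $g$, so $\mathcal C$ is surjective. On the formal group, $\alpha_{i,U}$ differs from $d\eta_i$ by the differential of an integral series. So the values of $\mathcal C\omega_i$ and $\mathcal C\alpha_i$ at the origin are the $i$-th rows of $H_1(\s)$ and $-J_1(\s)$. These rows therefore span a space of dimension $g$.
\end{proof}

\begin{lemma}\label{nonzero}
Let $\s$ be a good point at which $G_\s$ has $p$-rank $g-1$. There is an index $i$ such that, for all $0\leq a\leq b\leq m$, the $(i,i)$ entry of $L_{a,b,m}$ does not vanish at $\s$.
\end{lemma}

\begin{proof}
We evaluate all matrices at $\s$. For $n\geq1$ the matrix $H_n$ has rank $g-1$. By (\ref{product}) these matrices all have the same left kernel, spanned by a row vector $\xi$. Since $A_n\neq0$ and $A_nH_n=0$, the rows of $A_n$ span the line through $\xi$.

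As $H_1A_1=0$, Lemma \ref{rank} shows that $C=J_1A_1\neq0$. Since $C$ is symmetric and its rows are multiples of $\xi$, it is a non-zero multiple of $\xi^\T\xi$. Also $A_{n+1}=A_1^{(p^n)}A_n$ by (\ref{product}). So $\xi^{(p^n)}A_n$ is a non-zero multiple of $\xi$ for every $n\geq0$.

Taking $n=m-a$ and $n=m-b$, we find that $L_{a,b,m}$ is a non-zero multiple of $(\xi^{(p^a)})^\T\xi^{(p^b)}$. Any $i$ with $\xi_i\neq0$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
Modulo $R_\Q[[t]]^g$ we have $\tilde\zeta\equiv\sum_bp^{-b}\beta H_b\,t^{(p^b)}$. Apply Proposition \ref{leading} with $a=0$ and $m=n+b$. If $m>b$ then $h_b\leq p^{m-1}$. So in all cases
$$p^{-b}\beta H_b\sim_nL_{0,b,m}/H^{\nu_m-h_b}.$$
The exponent is the number in the theorem, and it increases with $b$. The result follows from Lemmas \ref{poles}(b) and \ref{nonzero}, since $p$ and $H$ vanish at $\s$.
\end{proof}

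\subsection{The denominators of the $p$-adic $\sigma$-function}

From now on we write $\Sigma=\prod E(c_It^I)$ and $\log\Sigma=\sum\lambda_It^I$. By (\ref{sigma}), $\log\Sigma\equiv\frac\varepsilon2z^\T\beta z$ modulo $R_\Q[[t]]$. So $\lambda_I\in R_\Q$ unless $t^I=t_i^{p^a}t_j^{p^b}$ for some $i,j$ and some $a\leq b$. In that case $I$ determines the unordered pair $\{(i,a),(j,b)\}$, and
\begin{equation}\label{lambda}
\lambda_I\equiv\kappa\,p^{-a-b}(H_a^\T\beta H_b)_{ij}\pmod{R_\Q},
\end{equation}
where $\kappa=\varepsilon/2$ if $(i,a)=(j,b)$, and $\kappa=\varepsilon$ otherwise. If $|I|=1$, then $c_I=\lambda_I$ lies in $R_\Q\cap\hat R=R$.

\begin{lemma}\label{coordinates}
Let $|I|\geq2$, $d=d(|I|)$ and $n\geq0$.

a) $P_n(c_I)\leq\mu(d,n)$.

b) Let $\s$ and $i$ be as in Lemma \ref{nonzero}, and suppose $t^I=t_i^{k_d}$. Then $c_I\sim_nr/H^{\mu(d,n)}$ for some $r\in R$ with $r(\s)\neq0$.
\end{lemma}

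\begin{proof}
We first prove both statements for $\lambda_I$. We may assume that (\ref{lambda}) applies, so that $|I|=p^a+p^b$. If $p$ is odd, then $k_{a+b}\leq|I|$, so $d\geq a+b$. If $p=2$ and $a=b$, then $d=a+b$. If $p=2$ and $a<b$, then $d=2b-2\geq a+b-1$ and $\kappa=2$. In every case $\kappa p^{d-a-b}\in\Z_{(p)}$. So with $m=n+d$,
$$P_n(\lambda_I)\leq P_m(H_a^\T\beta H_b).$$

If $d=0$, this is at most $P_n(\beta)\leq\nu_n=\mu(0,n)$. If $d>0$, the cases above show that $d\geq b$, so Proposition \ref{leading} applies. The two exponents which occur there satisfy
$$\nu_m-h_a-h_b=\frac{(p+1)p^m-|I|}{p-1}\leq\mu(d,n),\qquad \nu_m-p^{m-1}\leq\nu_m-\frac{k_d-2}{p-1}=\mu(d,n),$$
by (\ref{numerics}). This gives (a) for $\lambda_I$.

In the situation of (b) we have $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Then $\kappa$ is a unit of $\Z_{(p)}$, and the first exponent equals $\mu(d,n)$. So Proposition \ref{leading} gives $\lambda_I\sim_n\kappa(L_{a,b,m})_{ii}/H^{\mu(d,n)}$, also when $d=0$. With Lemma \ref{nonzero} this gives (b) for $\lambda_I$.

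It now suffices to show that $P_n(c_I-\lambda_I)<\mu(d,n)$, and we may assume by induction that (a) holds for smaller $|I|$. Consider a term of (\ref{ghost}) with $j\geq1$, and put $I'=I/p^j$. If $|I'|=1$, the term lies in $R_\Q$. Otherwise let $d'=d(|I'|)$. Since $k_{d'+2j}=p^jk_{d'}\leq|I|$, we have $d\geq d'+2j$. By Lemma \ref{poles}(a) and (\ref{numerics}),
$$P_n(p^{-j}c_{I'}^{\,p^j})\leq p^j\mu(d',n)<\mu(d,n).\qedhere$$
\end{proof}

\begin{lemma}\label{greedy}
Let $k\geq2$ and $n\geq0$. Let $e_1,\dots,e_s$ be admissible with $\sum k_{e_j}\leq k$, and let $n_1,\dots,n_s\geq0$ satisfy $\sum n_j\leq n$. Then
$$\sum_j\mu(e_j,n_j)\leq N(k,n).$$
Equality holds if and only if the $e_j$ are a rearrangement of the greedy sequence of $k$, and $n_j=n$ for some $j$ with $e_j=d(k)$. Moreover, no integer occurs $p$ or more times in a greedy sequence.
\end{lemma}

\begin{proof}
Put $M_e=\mu(e,0)$ and $d=d(k)$, and first let $n=0$. By (\ref{numerics}), $M_e/k_e$ increases with $e$. Suppose that no $e_j$ equals $d$. If $d=0$, then $s=0$. Otherwise all $e_j\leq d-\varepsilon$, and since $k<k_{d+\varepsilon}=p^\varepsilon k_{d-\varepsilon}$, we get
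$$\sum_jM_{e_j}\leq k\,\frac{M_{d-\varepsilon}}{k_{d-\varepsilon}}<p^\varepsilon M_{d-\varepsilon}<M_d.$$
So every sequence which maximizes $\sum M_{e_j}$ contains $d$. Removing one copy of $d$ and using induction on $k$ settles the case $n=0$.

In general $\mu(e,n)=M_e+\frac{p+1}{p-1}\,p^e(p^n-1)$, and
$$\sum_jp^{e_j}(p^{n_j}-1)\leq p^d(p^n-1).$$
For $n>0$ equality holds here exactly when $n_j=n$ and $e_j=d$ for some $j$. This proves the first two claims. Finally, $e$ occurs fewer than $k_{e+\varepsilon}/k_e\leq p$ times in a greedy sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
By Lemmas \ref{coordinates}(a) and \ref{poles}(c), for $|I|\geq2$ we can write
\begin{equation}\label{expansion}
c_I=\sum_{n\geq0}p^nr_{I,n}H^{-\mu(d(|I|),n)},\qquad r_{I,n}\in R.
\end{equation}
A coefficient of $\Sigma$ of degree at most $k$ is a $\Z_{(p)}$-linear combination of products $\prod_jc_{I_j}$ with $\sum|I_j|\leq k$. The factors with $|I_j|=1$ lie in $R$. Substituting (\ref{expansion}) for the others, we find that modulo $p^{n+1}$ the product is a sum of elements of the modules
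$$H^{-\sum_j\mu(d(|I_j|),\,n_j)}R\qquad\text{with }\sum_jn_j\leq n.$$
Since $k_{d(|I_j|)}\leq|I_j|$, Lemma \ref{greedy} gives (a).

For (b) we may take $k$ even, because $N(k+1,n)=N(k,n)$ for even $k$. Let $\s$ and $i$ be as in Lemma \ref{nonzero}. When $t^I=t_i^{k_d}$ with $d$ admissible, write $c_{[d]}$ for $c_I$ and $r_{d,n}$ for $r_{I,n}$. By Lemmas \ref{coordinates}(b) and \ref{poles}, no $r_{d,n}$ vanishes at $\s$.

Consider the coefficient $q$ of $t_i^k$ in $\Sigma$. The greedy sequence of $k$ satisfies $\sum k_{d_j}=k$. So by Lemma \ref{greedy}, the only product in $q$ which can reach the exponent $N(k,n)$ is $c_{[d_1]}\cdots c_{[d_l]}$. If $d$ occurs $m_d$ times in the greedy sequence, then $m_d<p$. Since $E(X)\equiv\exp(X)\bmod X^p$, this product occurs in $q$ with coefficient $\prod_d1/m_d!$.

In the expansion of the product, the exponent $N(k,n)$ is reached by one term if $n=0$, and by $m_{d_1}$ equal terms if $n>0$. Hence for some unit $u$ of $\Z_{(p)}$,
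$$q\sim_n\frac{u\,r_{d_1,n}\,r_{d_2,0}\cdots r_{d_l,0}}{H^{N(k,n)}}.$$
The numerator does not vanish at $\s$, so $P_n(q)=N(k,n)$ by Lemma \ref{poles}(b).

Finally, $P_n(\Sigma;1)=0$, and for even $k\geq4$ Lemma \ref{greedy} gives $N(k-1,n)=N(k-2,n)<N(k,n)$. So for any choice of parameters, the pole order $N(k,n)$ is first reached in degree $k$.
\end{proof}

\subsection{Fibres of smaller $p$-rank}

\begin{proof}[Proof of Theorem \ref{main}(c)]
At every point where $p$ and $H$ vanish, $H_g$ has rank at most $g-2$, so $A_g$ vanishes. Hence the entries of $A_g$ are nilpotent modulo $(p,H)$. Since $A_{j+g}\equiv A_g^{(p^j)}A_j\bmod p$, we get $A_n\equiv0\bmod(p,H)$ for large $n$. Then Proposition \ref{leading} and Lemma \ref{poles}(b) give $P_n(\beta)<\nu_n=N(2,n)$. By (\ref{sigma}), $P_n(\Sigma;2)\leq P_n(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
The upper bound follows from (a) and (\ref{numerics}). For the lower bound, let $\s$ be a good point with $H(\s)=0$.

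Let $m\geq0$, $q=p^m$ and $N=P_0(\beta^{(q)})$. Modulo $p$ we have $J_1^{(q)}\equiv\beta^{(q)}H_1^{(q)}$. So every $g\times g$ minor of $\binom{H_1}{J_1}^{(q)}$ lies in $H^{q-gN}(R/pR)$. By Lemma \ref{rank} one of them does not vanish at $\s$, and hence $N\geq q/g$. Lemma \ref{key} now gives
$$P_m(\beta)\geq P_m(H_m^\T\beta H_m)=N\geq p^m/g.$$
For any $a\geq0$ we have $\beta=\Delta_a^{-2}A_a^\T(H_a^\T\beta H_a)A_a$, and $P_m(\Delta_a^{-2})\leq(m+2)h_a$ by (\ref{inverse}). Therefore
$$P_m(H_a^\T\beta H_a)\geq p^m/g-(m+2)p^a.$$

Choose $a$ with $2p^a\leq k<2p^{a+1}$, and put $m=n+2a-1$. Then $p^m\geq k^2p^n/(4p^3)$, so $m$ is large when $k^2p^n$ is. As $a\leq(m+1)/2$, the last lower bound is then at least $p^m/(2g)$. In (\ref{lambda}) the $p$-adic valuation of $\kappa$ is at most $1$. So for some $I$ with $|I|=2p^a$,
\begin{equation}\label{lower}
P_n(\lambda_I)\geq\frac{p^m}{2g}\geq\frac{k^2p^n}{8gp^3}.
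\end{equation}

Now let $Q=P_n(\Sigma;k)$. By (a), a coefficient of $\Sigma$ of degree $l\leq k$ has pole order at most $\min(Q,l^2p^n)\leq l\sqrt{Qp^n}$ modulo $p^{n+1}$. By homogeneity and Lemma \ref{poles}(a), $P_n(c_{I'})\leq|I'|\sqrt{Qp^n}$ whenever $|I'|\leq k$. Then (\ref{ghost}) and the same lemma give $P_n(\lambda_I)\leq k\sqrt{Qp^n}$. Comparing with (\ref{lower}) yields $Q\geq(8gp^3)^{-2}k^2p^n$.
\end{proof}

\begin{remark}
The constant in (d) must depend on $g$. Take the $g$-th power of the universal Weierstrass family, and let $H$ be the $g$-th power of a lift of the elliptic Hasse invariant. Then $\Sigma$ is a product of $g$ copies of the one-variable series. The proof of (a) and (b), applied to their Artin--Hasse factors, gives $P_n(\Sigma;k)=\lceil N(k,n)/g\rceil$.
\end{remark}

\section{Universal curves and specializations.}

Let $2\leq r<s$ be coprime, and let $R=\Z_{(p)}[a_{ij}]$ be the polynomial ring on the coefficients of
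\begin{equation}\label{curve}
y^r=x^s+\sum_{ri+sj<rs}a_{ij}x^iy^j.
\end{equation}
Adding one smooth point $\infty$ gives a flat projective family $X/R$ of geometrically integral curves of arithmetic genus $g=(r-1)(s-1)/2$. Its generic fibre is smooth, with canonical divisor $(2g-2)\infty$. The generalized Jacobian $G=\operatorname{Pic}^0_{X/R}$ is a smooth separated group scheme of finite type with connected fibres \cite[\S\S8.2, 8.4, 9.3]{BLR}.

Let $\Theta$ be the closure in $G$ of the locus of classes $[Q_1+\cdots+Q_{g-1}-(g-1)\infty]$ in the generic fibre. It is symmetric by Riemann--Roch, and it is Cartier because $G$ is regular. By semicontinuity each of its points $M$ satisfies $h^0(M((g-1)\infty))>0$. A general line bundle of degree $g-1$ on an integral curve has no sections, so $\Theta$ contains no fibre. Finitely generated projective $R$-modules are free by the Quillen--Suslin theorem. Thus $(G,\Theta)$ is a theta family.

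Since $R/pR$ is a domain, the family is generically ordinary as soon as one fibre in characteristic $p$ has invertible Hasse invariant. Every smooth curve (\ref{curve}) in characteristic $p$ gives a good point.

\begin{proof}[Proof of Corollary \ref{hyperelliptic}]
Take $(r,s)=(2,2g+1)$. Over $\overline{\mathbb F}_p$, every elliptic or hyperelliptic curve of genus $g$ has a model (\ref{curve}), obtained by placing a ramification point at infinity. So it suffices to find such curves of $p$-rank $g$ and of $p$-rank $g-1$. For $g=1$ this is classical. For odd $p$, Glass and Pries \cite{GP} showed that hyperelliptic curves of genus $g$ exist with every $p$-rank from $0$ to $g$. For $p=2$ and distinct $e_i\in\overline{\mathbb F}_2$, the curves
$$y^2+y=x+\sum_{i=1}^g\frac1{x-e_i},\qquad y^2+y=x^3+\sum_{i=1}^{g-1}\frac1{x-e_i}$$
have genus $g$. By the Deuring--Shafarevich formula their $2$-ranks are $g$ and $g-1$.
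\end{proof}

\begin{remark}
Suppose the family (\ref{curve}) is generically ordinary. A curve of this form over a $p$-complete ring $A$, singular or not, corresponds to a homomorphism $\rho:R\to A$. If $\rho(H)$ is a unit, then $\rho$ extends uniquely to $\hat R$, and $\Sigma$ specializes to a series over $A$.

Theorem \ref{main} also gives a specialization with no hypothesis on $\rho(H)$. Modulo $p^{n+1}$ and terms of degree greater than $k$, the series $H^{N(k,n)}\Sigma$ has coefficients in $R/p^{n+1}R$, so it is defined for every such curve. In the hyperelliptic case no smaller power of $H$ has this property.
\end{remark}

We end with a consequence of the quadratic growth in characteristic $p$. It applies to the families of Corollary \ref{hyperelliptic} and to that of \cite{BG}.

\begin{corollary}
Let $(G,\Theta)$ be a generically ordinary theta family with a non-ordinary fibre at some good point. Suppose $R/pR$ is a normal domain, with fraction field $F$. Then for some component of the divisor of $H$ on $\Spec(R/pR)$, with valuation $v$, the reduction of $\Sigma$ modulo $p$ converges $v$-adically on no neighbourhood of the origin. In particular it is transcendental over $F(t_1,\dots,t_g)$.
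\end{corollary}

\begin{proof}
There are finitely many such valuations $v$. Suppose the series converged near the origin for each of them. Then its coefficients of degree $k$ would have all these valuations bounded below by a constant times $-k$. Since $R/pR$ is normal, this would give $P_0(\Sigma;k)=O(k)$, contradicting Theorem \ref{main}(d). The last claim follows from Eisenstein's theorem that an algebraic power series converges near the origin.
\end{proof}

\end{document}
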